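\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Cl}[1]{\mathcal{L}^{\omega}_{\mathsf{#1}}}

\title[A short proof of $\eps$-elimination]
{A Short Proof of $\eps$-Elimination\\ for B\"uchi Parikh Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parikh automata, blind counter automata, infinite words}

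\begin{document}

\begin{abstract}
Grobler, Sabellek and Siebertz proved that $\eps$-transitions can be removed from
B\"uchi Parikh automata, and hence that these automata are equivalent to blind
counter automata. We give a short proof that uses only Dickson's lemma and
Parikh's theorem for regular languages. In particular, it does not assume
$\eps$-elimination on finite words. The same construction then yields
$\eps$-elimination for the reachability, reachability-regular, limit and reset
conditions, as well as the B\"uchi-style characterizations of these authors.
\end{abstract}

\maketitle

\section{Introduction}

A simple way to let a finite automaton count is to give it counters that it can
change but cannot inspect. In the blind counter automata of
Greibach~\cite{Gre78}, the counters hold integers and must be zero when the input
ends. In the Parikh automata (PA) of Klaedtke and Ruess~\cite{KR03}, the counters
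only grow and must end in a given semi-linear set. On finite words the two models
are equivalent.

On infinite words, one asks that the test succeed infinitely often. This gives the
blind counter automata (BCA) of Fernau and Stiebe~\cite{FS08} and the B\"uchi PA
of Guha et al.~\cite{GJLZ22}, who asked how the two compare. The obstacle is that
a BCA may take any number of $\eps$-transitions between two letters, while a
B\"uchi PA has none. Grobler, Sabellek and Siebertz~\cite{GSS23b} settled the
question by proving that B\"uchi PA admit $\eps$-elimination. We reprove their
theorem in the form
\[
 \eps\text{-B\"uchi PA} \;=\; \text{BCA} \;=\; \eps\text{-free BCA}
 \;=\; \text{B\"uchi PA}
\]
(Theorem~\ref{thm:main}).

We know of two earlier proofs. The first~\cite{GSS23a} reduces all
$\eps$-transitions to loops and then removes the loops. The second and simpler one
was outlined by Zetzsche and appears in~\cite{GSS23b}. It writes the language of a
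BCA as $\bigcup_i U_iV_i^\omega$ and invokes $\eps$-elimination on finite
words~\cite{Gre78,Lat79,Zet13}. It then appeals to the proof of
\cite[Lemma~7.7]{Zet13} to see that the automata for the $V_i$ can keep their
initial state as their only accepting state. The method of~\cite{Zet13} treats one
counter at a time, with an induction hypothesis about transducers that output
semi-linear sets. Finally, the automata are translated into PA and reassembled by
a characterization of B\"uchi PA, which rests on closure under union and
concatenation.

We keep Zetzsche's plan of reducing to finite words, but we prove the finite-word
statement directly, for all counters at once (Lemma~\ref{lem:key}). The argument
has two parts. First, a sum that equals zero splits into zero sums of bounded
size, so a bounded number of $\eps$-cycles per letter suffices. Second, counter
updates commute, so the weight of a cycle may be added at any letter, provided
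that the path has access to the cycle somewhere. A finite control can check this.
The construction preserves the non-empty labels of zero-weight paths between
\emph{every} pair of original states. It therefore applies to infinite words
unchanged, and no decomposition into sets $U_iV_i^\omega$, normal form or closure
property is needed.

Several ingredients come from earlier work. Describing $\eps$-paths by semi-linear
sets is standard~\cite{KR03,GSS23a}. A linear bound on the number of summands
needed for a single counter occurs in~\cite{Zet13}. Zetzsche~\cite{Zet16} stores
two sets of cycle weights in the state, and uses minimal solutions of linear
equations, to compute downward closures. The easy translations between PA and BCA
follow~\cite{GSS23b}, as does the use of Dickson's lemma on an accepting run.

The main theorem is proved in Sections~\ref{sec:finite} and~\ref{sec:main}.
Section~\ref{sec:rest} is not needed for it. There we derive from the same lemma
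the other $\eps$-elimination results of~\cite{GSS23b} and the three
characterization theorems of~\cite{GS23,GSS23b}. The last of these requires
several initial states, as Remark~\ref{rem:initial} shows.

\section{Preliminaries}

\subsection{Words and Languages}
We fix a finite alphabet $\Sigma$. The sets of finite, non-empty finite and
infinite words are $\Sigma^*$, $\Sigma^+$ and $\Sigma^\omega$. For
$V\subseteq\Sigma^*$, the set $V^\omega$ consists of all infinite concatenations
of non-empty words from $V$. The set $\N$ contains $0$.

\subsection{Semi-linear Sets}
A \emph{base} $\bb\in\Z^d$ and a finite set $P\subseteq\Z^d$ of \emph{periods}
define the \emph{linear set}
\[
 C(\bb,P)=\{\bb+\uu_1+\dots+\uu_m \mid m\ge 0,\ \uu_1,\dots,\uu_m\in P\}.
\]
Finite unions of linear sets are called \emph{semi-linear}. For semi-linear sets
over $\N$ or over $\N_\infty=\N\cup\{\infty\}$, the bases and periods are taken
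from $\N^d$ or $\N_\infty^d$. We use two classical facts.

\begin{lemma}[Dickson~\cite{Dic13}]
Every infinite sequence in $\N^k$ has an infinite subsequence that is
non-decreasing in each component. Hence every subset of $\N^k$ has finitely many
minimal elements.
\end{lemma}

\begin{lemma}[Parikh~\cite{Par66}]\label{lem:parikh}
The image of a regular language $R\subseteq\Delta^*$ under a monoid morphism
$\Delta^*\to(\Z^d,+)$ is semi-linear.
\end{lemma}

For the first, thin out the sequence one component at a time. For the second, use
induction on a regular expression: semi-linear sets are closed under union and
sum, and the monoid generated by $\bigcup_i C(\bb_i,P_i)$ is the sum of the sets
$\{\zero\}\cup C(\bb_i,P_i\cup\{\bb_i\})$.

\subsection{Counter Graphs and Parikh Automata}
A \emph{counter graph} $G=(Q,\Delta)$ of dimension $d$ has a finite set $Q$ of
states and a finite set
$\Delta\subseteq Q\times(\Sigma\cup\{\eps\})\times\Z^d\times Q$ of transitions.
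The two middle entries of a transition are its \emph{label} and its \emph{weight}.
The graph is \emph{$\eps$-free} if no label is $\eps$. A \emph{path} $r$ is a
sequence of consecutive transitions, and it may repeat states. Its label is the
concatenation of their labels, and its weight $\rho(r)$ is the sum of their
weights. For $p,q\in Q$ let
\[
 Z_G(p,q)=\{w\in\Sigma^+\mid
 \text{some path from $p$ to $q$ has label $w$ and weight $\zero$}\}.
\]

An \emph{$\eps$-PA} $\A=(G,q_0,F,C)$ consists of a counter graph with weights in
$\N^d$, an initial state $q_0$, a set $F$ of accepting states, and a semi-linear
set $C$ over $\N$. It is a \emph{PA} if $G$ is $\eps$-free. A language of finite
words is \emph{Parikh recognizable} if, for some PA, it is the set of labels of
the paths from $q_0$ to $F$ with weight in $C$.

To \emph{split} a counter graph, replace each weight $\vv$ by the pair
$(\vv^+,\vv^-)\in\N^{2d}$ of its positive and negative parts, so that
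$\vv=\vv^+-\vv^-$. A path has weight $\zero$ before splitting exactly if its
weight afterwards lies in the linear set $E=\{(\uu,\uu)\mid\uu\in\N^d\}$.

\section{\texorpdfstring{$\eps$}{Epsilon}-elimination on Finite Words}
\label{sec:finite}

In this section we prove the following lemma, on which all later results depend.

\begin{lemma}\label{lem:key}
For every counter graph $G=(Q,\Delta)$ there is an $\eps$-free counter graph $H$
of the same dimension, whose states include $Q$, such that $Z_H(p,q)=Z_G(p,q)$ for
all $p,q\in Q$.
\end{lemma}

We first recall a form of Gordan's lemma. Families of vectors may contain
repetitions.

\begin{lemma}\label{lem:groups}
For every finite $\Gamma\subseteq\Z^d$ there is a number $K$ such that every
finite family of vectors from $\Gamma$ with sum $\zero$ can be partitioned into
groups of at most $K$ vectors, each with sum $\zero$.
\end{lemma}

\begin{proof}
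Identify a family with its vector of multiplicities in $\N^\Gamma$. By Dickson's
lemma there are finitely many minimal non-empty families with sum $\zero$. Let $K$
bound their sizes. Every non-empty family with sum $\zero$ contains a minimal one.
Remove it and repeat.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $p,q\in Q$ and $a\in\Sigma$, the paths from $p$ to $q$ with label $a$ form a
regular subset of $\Delta^*$. By Lemma~\ref{lem:parikh}, their weights form a
finite union of linear sets. For each set $C(\bb,P)$ in this union, call
$(p,a,\bb,P,q)$ a \emph{jump}, and say that it \emph{offers} the vectors in $P$. A
path that reads $n\ge1$ letters is a concatenation of $n$ paths that read one
letter each. Since $C(\bb,P)+C(\bb',P')=C(\bb+\bb',P\cup P')$, we obtain:
\begin{itemize}
\item[$(*)$] $G$ has a path from $p$ to $q$ with label $a_1\dots a_n\in\Sigma^+$
and weight $\vv$ if and only if there are jumps $(p_{i-1},a_i,\bb_i,P_i,p_i)$,
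$1\le i\le n$, with $p_0=p$, $p_n=q$ and
\[
 \vv\in C(\bb_1+\dots+\bb_n,\ P_1\cup\dots\cup P_n).
\]
\end{itemize}

Let $\Gamma$ be the set of all bases and periods of jumps, and take $K$ from
Lemma~\ref{lem:groups}. The states of $H$ are the triples $(q,X,Y)$ with $q\in Q$
and $X,Y\subseteq\Gamma$, where we identify $q$ with
$(q,\varnothing,\varnothing)$. For every state $(p,X,Y)$, every jump
$(p,a,\bb,P,q)$ and all $\uu_1,\dots,\uu_k\in\Gamma$ with $0\le k\le K$, put
\[
 X'=X\cup\{\uu_1,\dots,\uu_k\},\qquad Y'=Y\cup P .
\]
We give $H$ a transition with label $a$ and weight $\bb+\uu_1+\dots+\uu_k$ from
$(p,X,Y)$ to $(q,X',Y')$. If $X'\subseteq Y'$, we add a second one with the same
source, label and weight that leads to $q$. We say that these transitions
\emph{spend} $\uu_1,\dots,\uu_k$. Thus $X$ and $Y$ record the vectors spent and
offered since the last visit to $Q$.

To show $Z_H(p,q)\subseteq Z_G(p,q)$, take a path of $H$ from $p$ to $q$ and cut
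it at every visit to $Q$. The last transition of each piece enters $Q$, so it
satisfies $X'\subseteq Y'$. That is, every vector spent in the piece is offered by
one of its jumps. By $(*)$, the piece can be replaced by a path of $G$ with the
same endpoints, label and weight.

To show $Z_G(p,q)\subseteq Z_H(p,q)$, let $a_1\dots a_n\in Z_G(p,q)$. Then $(*)$
gives $n$ jumps and an equation
\[
 \bb_1+\dots+\bb_n+\uu_1+\dots+\uu_m=\zero,
 \qquad \uu_1,\dots,\uu_m\in P_1\cup\dots\cup P_n .
\]
Partition these $n+m$ summands as in Lemma~\ref{lem:groups}, and discard the
groups that contain none of the first $n$ summands. The total is still $\zero$. In
each remaining group, choose one summand $\bb_i$ and assign the summands $\uu_j$
of the group to the $i$th jump. Each jump receives at most $K$ vectors. So $H$ can
follow the $n$ jumps from $p$, spending at each jump the vectors assigned to it
and accumulating $X$ and $Y$. Every spent vector lies in $P_1\cup\dots\cup P_n$,
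so the last transition can be chosen to lead to $q$. This path has label
$a_1\dots a_n$ and weight $\zero$.
\end{proof}

\begin{remark}
The construction is effective. The jumps can be computed from regular expressions,
and by Pottier's bound on minimal solutions~\cite{Pot91} one may take
$K=(1+\max_i\sum_{\uu\in\Gamma}|u_i|)^d$, where $u_i$ is the $i$th entry of $\uu$.
\end{remark}

\section{B\"uchi Parikh Automata and Blind Counter Automata}
\label{sec:main}

We now turn to infinite words. A \emph{run} of $(G,q_0,F,C)$ on
$\alpha\in\Sigma^\omega$ is an infinite path $r=r_1r_2\dots$ from $q_0$ with label
$\alpha$. In particular, a run reads infinitely many letters. A position $i\ge1$
is \emph{accepting} if $r_i$ ends in $F$, and it is a \emph{hit} if in addition
$\rho(r_1\dots r_i)\in C$.

A \emph{B\"uchi PA} is a PA that accepts the words on which it has a run with
infinitely many hits. An \emph{$\eps$-B\"uchi PA} is an $\eps$-PA with this
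condition. A \emph{BCA} accepts in the same way, but it has an arbitrary counter
graph and $C=\{\zero\}$.

\begin{theorem}[Grobler, Sabellek and Siebertz~\cite{GSS23b}]\label{thm:main}
For $L\subseteq\Sigma^\omega$, these four statements are equivalent.
\begin{enumerate}
\item Some $\eps$-B\"uchi PA recognizes $L$.
\item Some BCA recognizes $L$.
\item Some $\eps$-free BCA recognizes $L$.
\item Some B\"uchi PA recognizes $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\A=(G,q_0,F,C)$ with $C=\bigcup_jC(\bb_j,P_j)$. The BCA
$\M$ has a new initial state $s$ and, for each $j$, a copy of $G$ with its
accepting states. An $\eps$-transition of weight $-\bb_j$ leads from $s$ to $q_0$
in copy $j$. Each state of copy $j$ gets an $\eps$-loop of weight $-\uu$ for every
$\uu\in P_j$.

Erasing the new transitions from an accepting run of $\M$ leaves a run of $\A$ on
the same word. A prefix of weight $\zero$ that ends in copy $j$ becomes a prefix
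with weight in $C(\bb_j,P_j)$. The prefixes that end in hits read unboundedly many
letters, so infinitely many hits remain.

Conversely, an accepting run of $\A$ has infinitely many hits whose weights lie in
the same set $C(\bb_j,P_j)$. Write each of these weights as
$\bb_j+\sum_{\uu\in P_j}z_\uu\uu$ with $z\in\N^{P_j}$. By Dickson's lemma, $z$ is
non-decreasing along an infinite subsequence of these hits. Let $\M$ follow the
run in copy $j$. At each hit of the subsequence, it takes new loops until it has
subtracted each $\uu\in P_j$ exactly $z_\uu$ times in total. It is then in an
accepting state with weight $\zero$.

$(2)\Rightarrow(3)$. An accepting run can be cut at infinitely many hits so that
every piece reads a letter. Hence a BCA $(G,q_0,F,\{\zero\})$ accepts $\alpha$ if
and only if
\[
 \alpha\in Z_G(q_0,f_1)\,Z_G(f_1,f_2)\,Z_G(f_2,f_3)\cdots
 \qquad\text{for some } f_1,f_2,\ldots\in F .
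\]
So we may replace $G$ by the graph $H$ of Lemma~\ref{lem:key}, keeping $q_0$ and
$F$.

$(3)\Rightarrow(4)$. Split the graph and take $C=E$.

$(4)\Rightarrow(1)$. Every PA is an $\eps$-PA.
\end{proof}

The first two translations preserve the dimension, and the third doubles it. The
next example shows why Lemma~\ref{lem:key} has to cover paths that do not start in
$q_0$.

\begin{example}
Let a BCA have an $\eps$-loop of weight $1$ at $q_0$, an $\eps$-transition of
weight $0$ from $q_0$ to its only accepting state $f$, and an $a$-loop of weight
$-1$ at $f$. Then $Z_G(q_0,f)=a^+$ and $Z_G(f,f)=\varnothing$, so no infinite word
is accepted. A single accepting state with an $a$-loop of weight $0$ accepts the
same finite words, but it also accepts $a^\omega$.
\end{example}

\section{The Remaining Models}
\label{sec:rest}

In this section we apply Lemma~\ref{lem:key} to further acceptance conditions
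from~\cite{GJLZ22,GSS23b}. A run $r$ of an $\eps$-PA satisfies
\begin{enumerate}
\item the \emph{reachability} condition if it has a hit (here every state is
required to have an outgoing transition for every letter);
\item the \emph{reachability-regular} condition if it has a hit and infinitely
many accepting positions;
\item the \emph{limit} condition if it has infinitely many accepting positions and
its total weight $\rho(r)\in\N_\infty^d$ lies in $C$ (here $C$ may be semi-linear
over $\N_\infty$);
\item the \emph{weak reset} condition if it has accepting positions
$k_1<k_2<\cdots$ such that $\rho(r_{k_{i-1}+1}\dots r_{k_i})\in C$ for all
$i\ge1$, where $k_0=0$;
\item the \emph{strong reset} condition if (4) holds for the sequence of all its
accepting positions.
\end{enumerate}
We write $\Cl{PA,Reg}$ for the class of finite unions $\bigcup_iU_iV_i^\omega$
with Parikh recognizable $U_i$ and regular $V_i$. The classes $\Cl{PA,PA}$ and
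$\Cl{Reg,PA}$ are defined in the same way.

\subsection{Preparation}
A \emph{module} for $W\subseteq\Sigma^*$ is an $\eps$-free counter graph $H$ with
states $s\ne t$ such that no transition enters $s$ or leaves $t$, and
$Z_H(s,t)=W\setminus\{\eps\}$. We always delete the other states that lie on no
path from $s$ to $t$. All modules use the same test, namely weight $\zero$, so
they can be combined like finite automata.

\begin{lemma}\label{lem:module}
In a counter graph, let $W$ be the set of labels of the paths from a state $q_0$
to a set $F$ with weight in a semi-linear set $C$. Then $W$ has a module and is
Parikh recognizable.
\end{lemma}

\begin{proof}
Build the graph of $\M$ as in the proof of Theorem~\ref{thm:main}. Add a state $t$
and $\eps$-transitions of weight $\zero$ from all copies of $F$ to $t$. Then
$Z(s,t)=W\setminus\{\eps\}$. No jump enters $s$ or leaves $t$, so the construction
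of Lemma~\ref{lem:key} yields a module. To obtain a PA, split the module, start in
$s$ and use the set $E$. Make $t$ accepting, and also $s$ if $\eps\in W$.
\end{proof}

A regular language $R$ has a module in which all weights are $\zero$, obtained
from a finite automaton. Moreover, if $W$ is Parikh recognizable, then so is $WR$:
attach a finite automaton for $R$ by $\eps$-transitions, give all new transitions
weight $\zero$, and apply the lemma.

A \emph{scheme} is a finite directed multigraph with a start vertex whose edges
are labeled by Parikh recognizable languages. It \emph{generates} $w_1w_2\dots$ if
some infinite path from the start vertex has edge labels $W_1,W_2,\dots$ with
$w_i\in W_i\setminus\{\eps\}$.

\begin{lemma}\label{lem:scheme}
The language generated by a scheme is recognized by a strong reset PA.
\end{lemma}

\begin{proof}
Replace each edge by its own module, identifying $s$ and $t$ with the two ends of
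the edge. Pad the weights with zeros to a common dimension, split, and use the set
$E$. The start vertex is initial, and the vertices of the scheme that have an
incoming edge are accepting. A position of a run is accepting exactly when a
module has just been traversed. So the strong reset condition says that there are
infinitely many traversals, and that each had weight $\zero$ before splitting.
\end{proof}

Let $L=\bigcup_iU_iV_i^\omega\in\Cl{PA,PA}$, where we drop the terms with
$V_i\subseteq\{\eps\}$. Take a start vertex $q_0$ and, for each $i$, a vertex
$f_i$ with a loop labeled $V_i$ and an edge from $q_0$ labeled $U_i$. If
$\eps\in U_i$, add a second edge from $q_0$ to $f_i$, labeled $V_i$. This scheme
generates $L$. We write $\A_L$ for the PA that Lemma~\ref{lem:scheme} builds from
it.

\subsection{\texorpdfstring{$\eps$}{Epsilon}-elimination for Reset and
Reachability PA}

\begin{theorem}\label{thm:reset}
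Weak and strong reset PA, with or without $\eps$-transitions, all recognize the
same class of languages. Reachability PA admit $\eps$-elimination.
\end{theorem}

\begin{proof}
Consider an $\eps$-PA with a reset condition. For $p\in F\cup\{q_0\}$ and
$f\in F$, let $W_{p,f}$ be the set of labels of the non-empty paths from $p$ to
$f$ with weight in $C$. In the strong case, admit only paths without accepting
inner states. These languages are Parikh recognizable by Lemma~\ref{lem:module}:
start from a new state with the outgoing transitions of $p$, and in the strong
case delete the transitions leaving $F$.

The automaton accepts exactly the infinite words in the products
$W_{q_0,f_1}W_{f_1,f_2}\cdots$ with $f_i\in F$, where some factors may be the
empty word. To skip these factors, let $\leadsto$ be the reflexive and transitive
closure of $\{(p,f)\mid\eps\in W_{p,f}\}$. Take the scheme on $F\cup\{q_0\}$ that
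starts in $q_0$ and has an edge from $p$ to $f$ labeled $W_{q,f}$ whenever
$p\leadsto q$. It generates the same words, so Lemma~\ref{lem:scheme} gives an
equivalent strong reset PA. To turn this into a weak reset PA, count the
transitions entering accepting states in an extra counter and require its value to
be $1$, as in~\cite{GSS23b}.

An $\eps$-reachability PA recognizes $U\Sigma^\omega$, where $U$ is the set of
labels of the non-empty paths from $q_0$ to $F$ with weight in $C$. As above, $U$
is Parikh recognizable, and hence so is $U\Sigma$. A PA for $U\Sigma$, completed
by a non-accepting sink, recognizes $U\Sigma^\omega$ under the reachability
condition.
\end{proof}

\subsection{Characterization of \texorpdfstring{$\Cl{PA,Reg}$}{L(PA,Reg)}}

\begin{theorem}\label{thm:pareg}
Limit PA and reachability-regular PA, with or without $\eps$-transitions, each
recognize exactly the languages in $\Cl{PA,Reg}$.
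\end{theorem}

\begin{proof}
Let $L\in\Cl{PA,Reg}$, and build $\A_L$ with modules for the $V_i$ in which all
weights are $\zero$. Its counters do not change after the first accepting
position, and $\zero\in E$. Hence the strong reset, limit and reachability-regular
conditions select the same runs, and $\A_L$ recognizes $L$ under each of them.

Next, consider an $\eps$-reachability-regular PA. We may assume $q_0\notin F$, by
starting from a new non-accepting copy of $q_0$. Take two copies of the graph. The
first contains the initial state, keeps the weights and has no accepting states.
The second has all weights $\zero$ and keeps the accepting states. Join each
$f\in F$ in the first copy to $f$ in the second by an $\eps$-transition of weight
$\zero$. With the same set $C$, this is an equivalent $\eps$-limit PA.

It remains to show that the language $L$ of an $\eps$-limit PA lies in
$\Cl{PA,Reg}$. We have
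\[
 C(\bb,P)=\bigcup_{P'\subseteq P}C\Bigl(\bb+\sum_{\uu\in P'}\uu,\ P'\Bigr),
\]
and within each set on the right, all vectors are infinite in the same components.
Treating these sets separately, we may assume that $C$ is linear and that its
vectors are infinite exactly in the components from a set $D$. Write $\bar\vv$ for
$\vv$ with these components set to $0$. Then $\bar C=\{\bar\vv\mid\vv\in C\}$ is
linear over $\N$. A vector $\vv$ lies in $C$ if and only if it is infinite exactly
on $D$ and $\bar\vv\in\bar C$.

For $f\in F$, let $U_f$ be the set of labels of the paths from $q_0$ to $f$ whose
weight $\vv$ satisfies $\bar\vv\in\bar C$. It is Parikh recognizable by
Lemma~\ref{lem:module}. Let $V_f$ be the set of labels of the paths from $f$ to
$f$ whose weight is non-zero exactly on $D$. It is regular, since a finite
automaton can remember which counters have been increased. Concatenating such paths
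gives accepting runs, so $U_fV_f^\omega\subseteq L$. Conversely, an accepting run
visits some $f\in F$ infinitely often. Cut it at a visit to $f$ after which the
counters outside $D$ are constant. Cut the rest at visits to $f$ so that every
piece reads a letter and increases every counter in $D$. This shows
$L=\bigcup_{f\in F}U_fV_f^\omega$.
\end{proof}

\subsection{Characterization of \texorpdfstring{$\Cl{PA,PA}$ and
$\Cl{Reg,PA}$}{L(PA,PA) and L(Reg,PA)}}
A \emph{leaf} of an automaton is a strongly connected component that no transition
leaves. Call a strong reset PA \emph{terminal} if all its accepting states lie in
leaves and no leaf contains two of them.

\begin{theorem}\label{thm:papa}
Terminal strong reset PA recognize exactly the languages in $\Cl{PA,PA}$.
\end{theorem}

\begin{proof}
In $\A_L$, the module of the loop at $f_i$ is a leaf whose only accepting state is
$f_i$. So $\A_L$ is terminal. Conversely, a run of a terminal automaton meets at
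most one accepting state. The recognized language is therefore
$\bigcup_{f\in F}W_{q_0,f}W_{f,f}^\omega$, with $W_{p,f}$ as in the proof of
Theorem~\ref{thm:reset}.
\end{proof}

For the last theorem we allow a set of initial states. An \emph{entry} is a state
of a leaf that is initial or has an incoming transition from outside the leaf.

\begin{theorem}\label{thm:regpa}
A language lies in $\Cl{Reg,PA}$ if and only if it is recognized by a terminal
strong reset PA with a set of initial states in which every entry is accepting and
every transition that does not lie inside a leaf has weight $\zero$.
\end{theorem}

\begin{proof}
Given $L\in\Cl{Reg,PA}$, build $\A_L$ with modules for the $U_i$ in which all
weights are $\zero$. If $\eps\in U_i$, make $f_i$ initial instead of adding the
second edge. Omit $q_0$ if no transition leaves it. The leaves are now the modules
of the loops, and every entry is one of the $f_i$.

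Conversely, consider each initial state $q$ of such an automaton. If $q$ lies in a
leaf, then it is accepting and contributes $\{\eps\}W_{q,q}^\omega$. Otherwise it
contributes $\bigcup_fW_{q,f}W_{f,f}^\omega$. In this case, a path from $q$ to $f$
without accepting inner states uses no transition inside a leaf, so it has weight
$\zero$. Hence $W_{q,f}$ is either empty or the regular set of labels of all these
paths.
\end{proof}

\begin{remark}\label{rem:initial}
In~\cite{GSS23b} this theorem is stated for automata with one initial state, which
is too restrictive. The language
$L=(\{a^nb^n\mid n\ge1\}\cup\{c\})^\omega\cup\{e\}^\omega$ lies in $\Cl{Reg,PA}$.
Suppose that an automaton as above with a single initial state recognizes it.

If that state lies in a leaf, then $L=UV^\omega$ with $U,V\subseteq\Sigma^+$. Here
$U$ contains some $c^k$ and $V$ contains a power of $e$, so $c^ke^\omega\in L$,
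which is false. Otherwise $L=\bigcup_iU_iV_i^\omega$ with regular
$U_i\subseteq\Sigma^+$. Take $n$ above the pumping constants of all $U_i$, and
choose $i$ and $u\in U_i$ with $a^nb^nc^\omega\in uV_i^\omega$. Then $V_i$
contains a non-empty power of $c$, so $U_ic^\omega\subseteq L$. Thus $u$ begins
with $a^nb^n$, and pumping inside $a^n$ contradicts $U_ic^\omega\subseteq L$.
\end{remark}

\section{Conclusion and Future Work}

We have obtained the equivalence of B\"uchi PA and blind counter automata from one
construction on counter graphs, which preserves the non-empty labels of
zero-weight paths between all original states. The construction adds no counters,
but it multiplies the number of states by $4^{|\Gamma|}$, and we have not tried to
keep $\Gamma$ small. We leave open whether every $\eps$-B\"uchi PA has an
equivalent B\"uchi PA of polynomial size.

\end{document}
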